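\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Eigenvector Models for Beta Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tridiagonal $\beta$-Hermite model has one row of its eigenvector matrix independent of the eigenvalues. We determine for which $\beta$ a model with $k$ such rows can exist, assuming no group and no algebra of scalars. Two rows are possible exactly when $\beta$ is an integer, three exactly when $\beta=1,2,4,8$, and four or more exactly when $\beta=1,2,4$. In particular, the ``ghost'' Haar matrix proposed for general $\beta$ has no realization in large dimension, even through its characteristic polynomials, outside Dyson's threefold way.

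For the squared entries alone we give a model that reproduces the Harish-Chandra--Itzykson--Zuber integral for every $\beta>0$.
\end{abstract}

\section{Introduction}

\subsection{Overview}

In the GOE, GUE, and GSE the eigenvectors are independent of the eigenvalues, and each leading principal block belongs to a smaller copy of the same ensemble. The tridiagonal model of Dumitriu and Edelman \cite{DE} extends the eigenvalue law to all $\beta>0$ and keeps a small part of this structure. The first row of its eigenvector matrix is independent of the eigenvalues, and its leading $1\times1$ block is a standard normal.

How many rows can any model keep? The answer, made precise in Theorem \ref{main}, is Table \ref{table}. We call the pairs $(k,\beta)$ in the table \emph{admissible}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{l||l|l}
\textbf{Rows} & \textbf{Values of $\beta$} & \textbf{The $k\times k$ block lies in} \\ \hline\hline
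$k=1$ & all $\beta>0$ & $\R$ \\
$k=2$ & $1,2,3,\ldots$ & the spin factor $\R\oplus\R^{\beta+1}$ \\
$k=3$ & $1,2,4,8$ & Hermitian matrices over $\R,\mathbb C,\mathbb H,\mathbb O$ \\
$k\ge4$ & $1,2,4$ & Hermitian matrices over $\R,\mathbb C,\mathbb H$
\end{tabular}
\end{center}
\caption{Admissible Pairs}\label{table}
\end{table}

Dyson \cite{Dyson} obtained $\beta=1,2,4$ from symmetry and the classification of division algebras. Dumitriu and Edelman reached all $\beta$ by giving up invariance. One could hope to recover invariance with some unfamiliar kind of matrix entry. We show that this cannot be done. The eigenvalue laws themselves force a multiplication into existence, and the multiplication is that of a Jordan algebra.

\subsection{Background}

Throughout, $\theta=\beta/2$ and $\one=(1,\ldots,1)$. We write $e_r$ and $p_r$ for the elementary and power sum symmetric polynomials. The Jack polynomials $C_\kappa$ have parameter $\alpha=1/\theta$ and are normalized by $\sum_{|\kappa|=m}C_\kappa=p_1^m$.

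The $\beta$-Hermite ensemble of size $k$ has density proportional to
\begin{equation}\label{hermite}
\prod_{i<j}|\lambda_i-\lambda_j|^\beta\, e^{-|\lambda|^2/2}.
\end{equation}
Write $\lambda=\bar\lambda\one+y$ with $\sum y_i=0$. Then $\bar\lambda\sim N(0,1/k)$ is independent of the \emph{centered} ensemble $y$, and by homogeneity
\begin{equation}\label{d}
|y|^2\sim\chi^2_d,\qquad d=(k-1)(1+\theta k).
\end{equation}

Much of the program of \cite{DE} has since been carried out. There are models for the Jacobi and circular ensembles \cite{KN}, and there are edge and bulk limits for all $\beta$ \cite{RRV,VV}. What is missing is the Haar matrix. For $\beta=1,2,4$, a Haar matrix $Q$ and diagonal matrices $A=\operatorname{diag}(a)$, $B=\operatorname{diag}(b)$ of size $n$ satisfy
\begin{equation}\label{product}
\E\, C_\kappa(AQBQ^*)=\frac{C_\kappa(a)\,C_\kappa(b)}{C_\kappa(1^n)} .
\end{equation}
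The right side makes sense for every $\beta$. Edelman \cite{ghosts} proposed to compute as if $\beta$-dimensional ``ghost'' entries and ghost Haar matrices existed. A ghost need not be sampled, but real quantities derived from it, its ``shadows'', should be ordinary random variables.

Many shadows have been built one at a time, by recursions that extract roots of polynomials. Examples are the $\beta$-corners process \cite{Neretin,AN} and the $\beta$-Wishart ensemble with general covariance \cite{DEKV}. Sums and products for general $\beta$ are still defined only through identities like (\ref{product}); see \cite{GM,PX}. To our knowledge it was not known whether the shadows for different $A$ and $B$ can come from one random object.

Quantized parameters are familiar when a whole joint law is prescribed, as in Gindikin's theorem on Wishart distributions \cite{FK} and its relatives \cite{Branden,SS}. Those results do not settle the present question. Formula (\ref{product}) concerns one pair $(a,b)$ at a time, and it does not prescribe the joint law of the minors of $Q$.

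\subsection{Our Results}

Let $Q$ be unitary. By the Cauchy--Binet formula, the leading $k\times k$ block of $Q\operatorname{diag}(a)Q^*$ has characteristic polynomial
\begin{equation}\label{frame}
P(z;a)=\sum_{I\subset\{1,\ldots,n\},\ |I|=k} w_I\prod_{i\in I}(z-a_i),
\end{equation}
where the $w_I$ are the squared moduli of the maximal minors of the first $k$ rows of $Q$. We keep only this formula.

A \emph{$k$-frame} of size $n$ is any family of real numbers $w_I$ with sum $1$ such that (\ref{frame}) has only real roots for every $a\in\R^n$. The roots $c(a)=(c_1\ge\cdots\ge c_k)$ are the \emph{corner} of $a$. Orthonormal rows over $\R$, $\mathbb C$, or $\mathbb H$ give frames, and so does every homogeneous strongly Rayleigh measure \cite{BBL}.

Put $\ell_i=\sum_{I\ni i}w_I$. A sequence of random frames is \emph{delocalized} if $\sqrt n\max_i|\ell_i|\to0$ in probability. For a matrix, this says that the entries in the $k$ rows are $o(n^{-1/4})$.

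Finally, $\mathcal R_k(a)$ denotes the law of level $k$ of the $\beta$-corners process with top row $a$, which we recall in Section \ref{corners}. It exists for all $\beta$. It is the law that (\ref{product}) prescribes when $B$ is a projection of rank $k$.

\begin{theorem}\label{main}
Let $k\ge1$ and $\beta>0$. The following are equivalent.
\begin{enumerate}
\item[(i)] The pair $(k,\beta)$ is admissible.
\item[(ii)] For every $n\ge k$ there is a random $k$-frame such that $c(a)\sim\mathcal R_k(a)$ for every $a\in\R^n$.
\item[(iii)] For infinitely many $n$ there is a random map $F\in C^k(\R^n,\R^k)$ such that, for every $a$, the vector $F(a)$ has the law of $(e_1(c),\ldots,e_k(c))$ with $c\sim\mathcal R_k(a)$.
\item[(iv)] Along some sequence $n\to\infty$ there are delocalized random $k$-frames such that $c(\lambda^{(n)})$ converges in law to the $\beta$-Hermite ensemble of size $k$. Here $\lambda^{(n)}$ is the $\beta$-Hermite ensemble of size $n$, listed in uniformly random order and independent of the frame.
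\end{enumerate}
\end{theorem}

The main implication is (iv)$\Rightarrow$(i). Condition (iv) asks for a single marginal law, and only in the limit, so the theorem excludes approximate models as well as exact ones.

The obstruction needs minors of size at least two. If one asks only for the moments of $\tr(AQBQ^*)=\sum a_ib_j|Q_{ij}|^2$, there is a model for every $\beta$.

\begin{theorem}\label{entries}
Let $(\sigma_s)_{s\ge0}$ be the random walk on $n\times n$ permutation matrices that starts from the uniform law and exchanges each pair of rows at rate $\theta$. Then the doubly stochastic matrix $D=\int_0^\infty e^{-s}\sigma_s\,ds$ satisfies
\[
\E\, e^{\ip{Da}{b}}=\sum_\kappa\frac{C_\kappa(a)\,C_\kappa(b)}{|\kappa|!\,C_\kappa(1^n)}\qquad\text{for all }a,b\in\R^n .
\]
\end{theorem}

Section 2 contains the constructions: it proves (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv) and Theorem \ref{entries}. In Section 3 we show that an isotropic Gaussian model for the $\beta$-Hermite ensemble is a simple Jordan algebra. In Section 4 we extract such a model from a sequence of frames, which completes the proof of Theorem \ref{main}. Section 5 gives applications and open problems.

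\section{The Models That Exist}

\subsection{Motivation: Deleting a Row of the Tridiagonal Model}\label{corners}

Suppose a symmetric matrix has eigenvalues $a$, and its eigenvector matrix has first row $q$. By Cramer's rule, deleting the first row and column leaves a matrix with characteristic polynomial
\begin{equation}\label{step}
\sum_{i=1}^n q_i^2\prod_{j\ne i}(z-a_j).
\end{equation}
The model of \cite{DE} has independent entries, with standard normals on the diagonal and $\chi_{(n-1)\beta}/\sqrt2,\ldots,\chi_\beta/\sqrt2$ beside it. Its eigenvalues are $\beta$-Hermite. The vector $(q_i^2)$ is independent of them and is Dirichlet with all parameters equal to $\theta$.

Now fix any $a\in\R^n$, and replace it by the roots of (\ref{step}) with these Dirichlet weights. Repeat with independent weights until $k$ numbers remain. Their law is $\mathcal R_k(a)$. It has the following properties.

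\medskip
\textbf{Property 1.} It is supported in $[\min a,\max a]^k$, it does not depend on the order of the $a_i$, and it commutes with the maps $a\mapsto ta+s\one$ for $t>0$.

\textbf{Property 2.} If $a$ has fewer than $k$ nonzero entries, then one of the $k$ numbers is $0$. If $a$ is a coordinate vector $\delta_i$ and $n>k$, then their sum is $\operatorname{Beta}(k\theta,(n-k)\theta)$.

\textbf{Property 3.} If $a$ is $\beta$-Hermite of size $n$, then the $k$ numbers are $\beta$-Hermite of size $k$.

\textbf{Property 4.} For $c\sim\mathcal R_k(a)$ and $\kappa$ with at most $k$ parts,
\begin{equation}\label{jack}
\E\,\frac{C_\kappa(c)}{C_\kappa(1^k)}=\frac{C_\kappa(a)}{C_\kappa(1^n)} .
\end{equation}

\medskip
Property 1 is clear from (\ref{step}). For Property 2, each step lowers the multiplicity of $0$ by at most one. When there is a single nonzero entry, the step from size $j$ to size $j-1$ multiplies it by an independent $\operatorname{Beta}((j-1)\theta,\theta)$ variable. Property 3 holds because deleting the first row and column of the tridiagonal model leaves the model of the next smaller size. Property 4 is the integral formula of Okounkov and Olshanski \cite{OO}, combined with the density of the roots of (\ref{step}) from \cite{Anderson}; see also \cite{GM}. Since the support is compact, the moments (\ref{jack}) determine the law.

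\subsection{Frame Lemmas}

\begin{lemma}\label{smooth}
If a map $F$ as in (iii) exists for a given $n$, then there is a random $k$-frame of size $n$ with $c(a)\sim\mathcal R_k(a)$ for every $a$.
\end{lemma}

\begin{proof}
Fix $a$. By Property 1, the law of $(t^{-r}F_r(ta))_{r\le k}$ does not depend on $t>0$. Let $t\to0$. Tightness forces the Taylor terms of $F_r$ of degree less than $r$ to vanish at $a$ almost surely. The vector therefore converges to the vector of Taylor terms of degree $r$, which has the same law. So we may assume that $F_r$ is a homogeneous polynomial of degree $r$. Put
\[
P(z;a)=z^k-F_1(a)z^{k-1}+\cdots+(-1)^kF_k(a).
\]
Each assertion below holds almost surely at rational points, and then everywhere by continuity.

The polynomial $P(\cdot\,;a)$ has real roots. By Property 2, $F_k$ vanishes on all coordinate subspaces of dimension $k-1$. Every monomial of $F_k$ therefore contains $k$ distinct variables, and $F_k(u)=\sum_{|I|=k}w_I\prod_{i\in I}u_i$.

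Fix $u$. Then $P(1;\one+tu)$ is a polynomial in $t$ of degree at most $k$, and its $t^k$ coefficient is $P(0;u)$. By Property 1, the law of $t^{-k}P(1;\one+tu)$ does not depend on $t>0$, so the lower coefficients vanish. By homogeneity $P(z;z\one+u)=P(0;u)$. This is (\ref{frame}), and $\sum w_I=1$ because $P$ is monic.
\end{proof}

\begin{lemma}\label{threefour}
In Theorem \ref{main}, (ii) implies (iii), and (iii) implies (iv).
\end{lemma}

\begin{proof}
The first implication is trivial. For the second, take the frames of Lemma \ref{smooth}. By Property 3, $c(\lambda^{(n)})$ is exactly $\beta$-Hermite. Since $P(z;\delta_i)=z^k-\ell_iz^{k-1}$, Property 2 gives $\E|\ell_i|^3=O(n^{-3})$. Hence $\sum_i\E|\sqrt n\,\ell_i|^3=O(n^{-1/2})$, and the frames are delocalized.
\end{proof}

\subsection{The Frames of a Jordan Algebra}

A \emph{Euclidean Jordan algebra} is a Euclidean space $V$ with a commutative bilinear product $\circ$ and a unit $e$, such that each multiplication operator $L_v$ is symmetric and commutes with $L_{v\circ v}$. Its \emph{rank} $k$ is the degree of the minimal polynomial of a generic element. Every element has $k$ real eigenvalues.

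We use the classification of Jordan, von Neumann, and Wigner \cite{JNW,FK}. Such an algebra is an orthogonal sum of simple ones. A simple one of rank $k\ge2$ and dimension $k+\beta k(k-1)/2$ exists if and only if $(k,\beta)$ is admissible.

\begin{theorem}
In Theorem \ref{main}, (i) implies (ii).
\end{theorem}

\begin{proof}
For $\beta=1,2,4$ this is the classical Haar construction; the following version covers all cases. Let $V$ be the simple algebra for $(k,\beta)$, with $V=\R$ if $k=1$. Give it the inner product $\tr(u\circ v)$, and let $K$ be the identity component of its automorphism group. We use these standard facts \cite[Chapters VII, XI, XII]{FK}. There is a Wishart variable $X$ in the cone of squares with $\E e^{\ip yX}=\det(e-y)^{-\theta}$ for small $y$. The spherical polynomials are $\phi_\kappa(x)=C_\kappa(\text{eigenvalues of }x)/C_\kappa(1^k)$. They satisfy
\[
\int_K\phi_\kappa(gux)\,du=\phi_\kappa(ge)\phi_\kappa(x),\qquad
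\int_Ke^{\ip y{ux}}du=\sum_\kappa\gamma_\kappa\phi_\kappa(y)\phi_\kappa(x),
\]
where $g$ is a linear automorphism of the cone and $\gamma_\kappa>0$.

Let $X_1,\ldots,X_n$ be independent copies of $X$. Their sum $W$ is invertible because $n\ge k$. Let $g$ be the quadratic representation of $W^{1/2}$, so that $ge=W$. By the theorem of Casalis and Letac \cite{CL}, the tuple $(g^{-1}X_i)_i$ is independent of $W$ and has a $K$-invariant law. Put $Y=\sum a_iX_i$ and $M(a)=g^{-1}Y$. The first identity gives
\[
\E\phi_\kappa(Y)=\E\phi_\kappa(W)\ \E\phi_\kappa(M(a)).
\]
The second identity gives
\[
\sum_\kappa\gamma_\kappa\phi_\kappa(y)\,\E\phi_\kappa(Y)=\prod_{i=1}^n\det(e-a_iy)^{-\theta}.
\]
By the Cauchy identity for Jack polynomials \cite{Stanley}, the right side is a sum of positive multiples of $C_\kappa(a)\phi_\kappa(y)$. So $\E\phi_\kappa(Y)$ is a positive constant times $C_\kappa(a)$. Since $Y=W$ when $a=\one$, we obtain $\E\phi_\kappa(M(a))=C_\kappa(a)/C_\kappa(1^n)$.

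By (\ref{jack}), the eigenvalues of $M(a)$ have law $\mathcal R_k(a)$. Its characteristic polynomial is a polynomial in $a$, so Lemma \ref{smooth} applies.
\end{proof}

\subsection{The Squared Entries for General $\beta$}

The Dunkl kernel $E(x,b)$ is the power series with $E(0,b)=1$ and $T_iE=b_iE$, where
\[
T_i=\partial_i+\theta\sum_{j\ne i}\frac{1-s_{ij}}{x_i-x_j}
\]
and $s_{ij}$ exchanges $x_i$ with $x_j$ \cite{Dunkl}. Its average over the permutations of $x=a$ is the series in Theorem \ref{entries} \cite{BF}. R\"osler \cite{Rosler} proved that $E(x,\cdot)$ is a Laplace transform for each fixed $x$. The recursion below is standard, and we only observe that it yields one matrix that works for all $x$.

\begin{proof}[Proof of Theorem \ref{entries}]
Let $\mathcal L=\theta\sum_{i<j}(s_{ij}-1)$. Then $\sum x_iT_i=x\cdot\nabla-\mathcal L$, so the homogeneous parts of $E$ satisfy
\[
(m-\mathcal L)E_m=\ip xb\, E_{m-1},\qquad E_0=1 .
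\]
This determines them, since $m-\mathcal L$ is invertible for $m\ge1$.

Let $x_s$ be the Markov chain with generator $\mathcal L$ started at $x$, and put
\[
f_m(x)=\frac1{m!}\,\E\Big(\int_0^\infty e^{-s}\ip{x_s}b\,ds\Big)^m .
\]
Order the $m$ times and apply the Markov property at the earliest one. This gives
\[
f_m(x)=\int_0^\infty e^{-ms}\,\E\big[\ip{x_s}b f_{m-1}(x_s)\big]\,ds ,
\]
which is the same recursion. Hence $f_m=E_m$. Sum over $m$ and average over $x=\sigma_0a$.
\end{proof}

\section{The Gaussian Models}

\subsection{Motivation: The Tridiagonal Model for Integer $\beta$}

An \emph{eigenvalue map} on a finite-dimensional real vector space is a map $v\mapsto\lambda(v)=(\lambda_1\ge\cdots\ge\lambda_k)\in\R^k$ such that each $e_r(\lambda(v))$ is a homogeneous polynomial of degree $r$. We write $\tau_r=p_r(\lambda)$. A random eigenvalue map is one whose polynomials have random coefficients.

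The eigenvalues in a Jordan algebra are one example, and the corner of a frame is another. For a third, let $\beta$ be an integer. Form the tridiagonal matrix with diagonal $a\in\R^k$ and off-diagonal entries $|x_j|/\sqrt2$, where $x_j\in\R^{j\beta}$. Its eigenvalues define an eigenvalue map of $v=(a,x_{k-1},\ldots,x_1)$ with $|\lambda(v)|=|v|$. By \cite{DE}, this map sends a standard Gaussian vector to the $\beta$-Hermite ensemble.

So these properties alone allow every integer $\beta$. The tridiagonal model, however, treats its rows unequally: for $k\ge3$ the Laplacian of $\tau_3$ is not a multiple of $\tau_1$. We will see that this one isotropy condition separates Jordan algebras from all other models.

\subsection{Eigenvalue Map Lemmas}

\begin{lemma}\label{bounds}
Let $\lambda$ be an eigenvalue map, and let $N=|\lambda|^2$. For $0\le j\le r$,
\[
|D^j\tau_r(v)(u,\ldots,u)|\lesssim N(v)^{(r-j)/2}N(u)^{j/2}.
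\]
If $k\ge2$ and $h=\varphi(\tau_1,\ldots,\tau_k)$ with $\varphi\in C_c^\infty(\R^k)$, then
\[
|D^jh(v)(u,\ldots,u)|\lesssim N(u)^{j/2}\qquad(j=1,2,3).
\]
The implied constants depend only on $k$, $r$, and $\varphi$.
\end{lemma}

\begin{proof}
Since $N=\tau_2$ is a nonnegative quadratic form, $\sqrt N$ is a seminorm. Also $|\tau_r|\le kN^{r/2}$. If $N(u),N(v)\le1$, the polynomial $t\mapsto\tau_r(v+tu)$ is bounded by $k2^r$ on $[-1,1]$, so its coefficients are bounded. Homogeneity in $u$ and in $v$ gives the first claim. The second follows by the chain rule, because $\tau_2$ is bounded on the support of $h$.
\end{proof}

The polynomial $\prod_i(t+\lambda_i(v))$ is hyperbolic in the direction of $t$. By a theorem of Bauschke, G\"uler, Lewis, and Sendov \cite{BGLS}, each partial sum $\lambda_1+\cdots+\lambda_r$ is therefore a convex function of $v$.

\begin{lemma}\label{jacobian}
Let $\lambda$ be an eigenvalue map on a Euclidean space, with $|\lambda(v)|=|v|$ for all $v$. At a point where the $\lambda_i$ are distinct, let $J$ be the Jacobian of $\lambda$ and let $H_i$ be the Hessian of $\lambda_i$. Then $|J^T\xi|\le|\xi|$ for all $\xi\in\R^k$. Equality holds exactly on the subspace $Z=\{\xi:JJ^T\xi=\xi\}$. For $\xi\in Z$ we have $H_iJ^T\xi=0$ for all $i$.
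\end{lemma}

\begin{proof}
Differentiate $|\lambda|^2=|v|^2$ twice. Since $\sum H_i=0$, summation by parts gives
\[
I=J^TJ+\sum_i\lambda_iH_i=J^TJ+\sum_{r<k}(\lambda_r-\lambda_{r+1})(H_1+\cdots+H_r).
\]
By convexity every term on the right is positive semidefinite. Thus $\|J\|\le1$, which gives the first two claims.

If $\xi\in Z$ and $u=J^T\xi$, then $|Ju|=|u|$. Each of the forms $H_1+\cdots+H_r$ then vanishes at $u$. Being semidefinite, each has $u$ in its kernel.
\end{proof}

\subsection{The Algebra of an Isotropic Gaussian Model}

\begin{theorem}\label{rigid}
Let $k\ge2$, and suppose $d=(k-1)(1+\theta k)$ is an integer. Let $y$ be a random eigenvalue map on $\R^d$ such that, almost surely,
\[
\textstyle\sum_iy_i=0,\qquad|y(x)|=|x|,\qquad T=p_3(y)\ \text{ is harmonic}.
\]
Suppose that $y(x)$ has the centered $\beta$-Hermite law when $x$ is a standard Gaussian vector independent of $y$. Then $(k,\beta)$ is admissible.
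\end{theorem}

For $k=3$, Step 1 below produces the equations of Cartan's isoparametric cubics \cite{Cartan}, whose link with Jordan algebras is explained by Tkachev \cite{Tkachev}. We give a direct argument for all $k$.

\begin{proof}
On $V=\R\oplus\R^d$ define $\lambda(t,x)=tk^{-1/2}\one+y(x)$. This is an eigenvalue map with $|\lambda(v)|=|v|$. For an independent standard Gaussian $v$, the vector $\lambda(v)$ is $\beta$-Hermite. In particular the discriminant is almost surely a nonzero polynomial. So the set $V_0$ on which the $\lambda_i$ are distinct is open, dense, and of full measure.

We use the notation of Lemma \ref{jacobian} on $V_0$. Products of vectors in $\R^k$ are taken entrywise.

\medskip\noindent\textit{Step 1. Almost surely, $Z$ contains $\one$, $\lambda$, and $\lambda^2$ at every point of $V_0$.}

We have $J^T\one=\nabla\tau_1=(\sqrt k,0)$ and $J^T\lambda=v$. Both preserve length, so $\one,\lambda\in Z$.

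Let $\psi(\lambda)=p_3(\lambda-\bar\lambda\one)$. Its gradient $\eta$ has entries $\eta_i=3(y_i^2-|y|^2/k)$, and $\nabla T=J^T\eta$. Since $T$ is a harmonic cubic, Gaussian integration by parts gives
\[
\E|J^T\eta|^2=\E\,T\,(x\cdot\nabla T-\Delta T)=3\,\E T^2 .
\]
Next integrate by parts against the density (\ref{hermite}), which vanishes on the walls and has an integrable gradient:
\[
\E|\eta|^2=\E\,\psi\Big(\lambda\cdot\nabla\psi-\Delta\psi-\beta\sum_{i<j}\frac{\eta_i-\eta_j}{\lambda_i-\lambda_j}\Big)=3\,\E\psi^2 .
\]
Here the last two terms in the bracket vanish, since each is a multiple of $\sum y_i$.

As $T=\psi(\lambda)$, the two results agree. But $|J^T\eta|\le|\eta|$ pointwise. So almost surely equality holds for almost every $v$, and by continuity on all of $V_0$. Thus $\eta\in Z$, and $\lambda^2$ is a linear combination of $\eta$, $\lambda$, and $\one$.

\medskip\noindent\textit{Step 2. We have $Z=\R^k$.}

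Define a commutative product on $V$ by
\[
\ip{u\circ v}{w}=\tfrac16D^3\tau_3(u,v,w).
\]
Each $L_v$ is symmetric. Differentiating $\tau_3=\sum\lambda_i^3$ gives, for $v\in V_0$,
\begin{equation}\label{mult}
v\circ v=J^T\lambda^2,\qquad v\circ u=J^T(\lambda\,Ju)+\tfrac12\sum_i\lambda_i^2H_iu .
\end{equation}
By Step 1, the identity $J(v\circ v)=\lambda^2$ holds throughout $V_0$.

Fix $v\in V_0$ and $\xi\in Z$, and put $u=J^T\xi$. Then $Ju=\xi$ and $H_iu=0$. Differentiating the identity in the direction $u$ gives $J(v\circ u)=\lambda\xi$. On the other hand, (\ref{mult}) gives $v\circ u=J^T(\lambda\xi)$. Hence $\lambda\xi\in Z$.

So $Z$ contains every power of $\lambda$. The $\lambda_i$ are distinct, and therefore $Z=\R^k$.

\medskip\noindent\textit{Step 3. The space $V$ is a Euclidean Jordan algebra of rank $k$.}

Let $f_i=\nabla\lambda_i$. By Step 2 and Lemma \ref{jacobian}, the $f_i$ are orthonormal and $H_if_j=0$. By (\ref{mult}), $v\circ f_i=\lambda_if_i$ on $V_0$. Differentiating this in the direction $f_j$, and recalling that $v=J^T\lambda$, we find
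\begin{equation}\label{idem}
f_i\circ f_j=\delta_{ij}f_i,\qquad v=\sum_i\lambda_if_i .
\end{equation}
Thus the constant vector $e=\sum f_i=\nabla\tau_1$ is a unit.

Write $v^2=v\circ v$ and $v^3=v\circ v^2$. By (\ref{idem}), $v^2\circ v^2=v\circ v^3$ on $V_0$, and hence on $V$. The derivative of this identity is
\[
4L_{v^2}L_v-L_vL_{v^2}=L_{v^3}+2L_v^3 .
\]
The right side is symmetric. Subtracting the transpose gives $5(L_{v^2}L_v-L_vL_{v^2})=0$, which is the Jordan identity. By (\ref{idem}), the rank is $k$ and the Jordan eigenvalues are the $\lambda_i$.

\medskip\noindent\textit{Step 4. The algebra is almost surely simple.}

Suppose $V$ is the orthogonal sum of two nonzero ideals. The two components of a standard Gaussian $v$ are then independent. The largest eigenvalue of each is a normal variable, coming from the unit of the ideal, plus an independent variable. So the difference of these two eigenvalues has a continuous positive density. For such a $V$, the smallest gap $\gamma$ of $\lambda(v)$ satisfies
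\[
\liminf_{\varepsilon\to0}\ \varepsilon^{-1}\,\mathbb P(\gamma<\varepsilon\mid y)>0 ,
\]
where we condition on the map $y$. Under (\ref{hermite}), however, $\mathbb P(\gamma<\varepsilon)=O(\varepsilon^{1+\beta})$. By Fatou's lemma, $V$ is almost surely simple.

Its dimension is $d+1=k+\beta k(k-1)/2$, so $(k,\beta)$ is admissible by the classification.
\end{proof}

\section{The Limits of Large Frames}

\subsection{Motivation: Two Rows}

Take $k=2$. The squared gap $(c_1-c_2)^2$ is a quadratic form in $a$. If $a$ were Gaussian, then after scaling it would equal $\sum s_jg_j^2$, with weights $s_j\ge0$ that depend on the frame. Its law has to approach $\chi^2_{1+\beta}$.

Random weights can produce this law for any $\beta$. But (\ref{frame}) has degree at most one in each $a_i$, and this turns out to fix $\sum s_j$. The tail of the $\chi^2$ law forces $s_j\le1$, and its variance then forces $s_j\in\{0,1\}$. So $\beta$ is an integer.

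For general $k$, the same argument shows that the corner depends in the limit on only $d$ Gaussian coordinates. The degree condition on $e_3$ supplies the isotropy needed in Theorem \ref{rigid}. We now give the details.

\subsection{Limit Lemmas}

Assume (iv) with $k\ge2$. All limits are taken along the given sequence. Put
\[
\Lambda(a)=\sqrt{\theta n}\;c(a),\qquad N=|\Lambda|^2 .
\]
Let $\Pi$ be the orthogonal projection of $\R^n$ onto $\one^\perp$. Let $g$ be a standard Gaussian vector in $\R^n$, independent of everything else. By (\ref{frame}), $c(a+s\one)=c(a)+s\one$.

\begin{lemma}\label{replace}
The vector $\Lambda(\Pi g)$ converges in law to the $\beta$-Hermite ensemble of size $k$.
\end{lemma}

\begin{proof}
Write $\lambda^{(n)}=\bar\lambda\one+\varsigma a$, where $\sum a_i=0$, $\sum a_i^2=n$, and $\varsigma>0$. By (\ref{d}) for size $n$, we have $\bar\lambda\to0$ and $\varsigma^2/(\theta n)\to1$ in probability. So $\Lambda(a)$ has the stated limit.

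The row sums of the tridiagonal model show that $\max|\lambda_i^{(n)}|\le(2+o(1))\sqrt{\theta n}$ in probability. We may therefore condition on the event $\max|a_i|\le3$.

In this proof, $\E'$ is expectation given the frame and the multiset of entries of $a$. Put $t_i=N(\Pi\delta_i)$, and let $t=\sum t_i$ be the trace of the form $N\circ\Pi$. We have
\[
t_i\le2N(\delta_i)+2N(\one/n)=2\theta n\ell_i^2+2k\theta/n ,
\]
so $\max t_i\to0$ in probability. Since $N\circ\Pi$ has $\one$ in its kernel, every vector $v$ that is exchangeable under $\E'$ satisfies
\begin{equation}\label{exch}
\E'N(\Pi v)=t\,(\E'v_1^2-\E'v_1v_2).
\end{equation}

\textit{The trace $t$ is tight.} By (\ref{exch}), $\E'N(a)\ge t$. For $u\perp\one$, expand $\E'\ip ua^4$ in the monomial symmetric functions of $u$. Their coefficients are bounded because $|a_i|\le3$. Since $p_1(u)=0$, each of these functions is a fixed combination of $p_4(u)$ and $p_2(u)^2$. Hence $\E'\ip ua^4\lesssim|u|^4$.

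Diagonalizing $N\circ\Pi$ and using Minkowski's inequality, we get $\E'N(a)^2\lesssim t^2$. By the Paley--Zygmund inequality, $N(a)\ge t/2$ with conditional probability bounded below. Since $N(a)$ is tight, so is $t$.

\textit{Passing to independent entries.} Let $b_1,\ldots,b_n$ be independent samples from the empirical law of $a$. Realize the random order of $a$ by arranging its entries in the same order as those of $b$, breaking ties at random. The pairs $(a_i,b_i)$ are exchangeable.

The average $\frac1n\sum|a_i-b_i|$ is the $L^1[-3,3]$ distance between the two empirical distribution functions, so its mean is at most $3/\sqrt n$. Hence $\E'(a_1-b_1)^2\le18/\sqrt n$, and (\ref{exch}) gives $\E'N(a-\Pi b)\le36t/\sqrt n$. Let $h$ be a test function for $\Lambda$ as in Lemma \ref{bounds}. Then
\[
|\E'h(a)-\E'h(\Pi b)|\lesssim t^{1/2}n^{-1/4}.
\]

\textit{Passing to Gaussian entries.} The $b_i$ are bounded, with mean $0$ and variance $1$. Following Lindeberg, replace them by the $g_i$ one at a time. Taylor's formula and Lemma \ref{bounds} give
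\[
|\E'h(\Pi b)-\E'h(\Pi g)|\lesssim\sum_it_i^{3/2}\le t\max_it_i^{1/2}.
\]

Both errors tend to zero in probability, and $h$ is bounded. So the first $k$ power sums of $\Lambda(\Pi g)$ have the same limit law as those of $\Lambda(a)$. The ordered roots are continuous functions of these power sums.
\end{proof}

From now on $\E'$ is expectation given the frame. Split off the mean of the roots:
\[
\Lambda(g)=m(g)\one+y(g),\qquad m(g)=\ip\mu g+\sqrt{\theta/n}\,\ip\one g,\qquad\mu\perp\one .
\]
Then $y$ is an eigenvalue map with $y(g)=y(\Pi g)$. Write $|y(g)|^2=\ip{Sg}g$ and $T=p_3(y)$. The symmetric matrix $S$ satisfies $S\one=0$; let $s_1\ge s_2\ge\cdots\ge0$ be its eigenvalues.

By Lemma \ref{replace}, the pair $(\ip\mu g,\,y(g))$ converges in law to an $N(0,1/k)$ variable and an independent centered $\beta$-Hermite vector.

\begin{lemma}\label{harmonic}
For every frame,
\[
\tr S=k(k-1)(\theta+|\mu|^2),\qquad\Delta T(g)=6(k-2)\ip{S\mu}g .
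\]
\end{lemma}

\begin{proof}
By (\ref{frame}), the polynomials
\[
e_2(\Lambda)=\binom k2m^2-\frac{|y|^2}2,\qquad
e_3(\Lambda)=\binom k3m^3-\frac{k-2}2\,m|y|^2+\frac T3
\]
have degree at most one in each variable. They are therefore harmonic. Since $|\nabla m|^2=\theta+|\mu|^2$, the equation $\Delta e_2=0$ is the first formula. The equation $\Delta e_3=0$ reads
\[
k(k-1)(k-2)|\nabla m|^2m-(k-2)(\tr S)\,m-2(k-2)\ip{S\mu}g+\tfrac13\Delta T=0 .
\]
Its first two terms cancel by the first formula.
\end{proof}

\begin{lemma}\label{integer}
The number $d=(k-1)(1+\theta k)$ is an integer. In probability,
\[
s_1,\ldots,s_d\to1,\qquad\sum_{j>d}s_j\to0,\qquad|S\mu|\to0 .
\]
\end{lemma}

\begin{proof}
The characteristic function of $\ip\mu g$ is $\E e^{-u^2|\mu|^2/2}$, and it converges to $e^{-u^2/(2k)}$. So $|\mu|^2\to1/k$ in probability. Lemma \ref{harmonic} then gives $\tr S\to d$.

Here and in the next subsection, we condition the frame on the event $\tr S\le d+1$, whose probability tends to one. All moments of $\ip\mu g$ and $|y(g)|$ are then bounded in $n$. Hence their joint moments converge.

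For every integer $r\ge1$, (\ref{d}) gives
\[
(2r-1)!!\ \E s_1^r\le\E|y(g)|^{2r}\longrightarrow d(d+2)\cdots(d+2r-2).
\]
The ratio of the last product to $(2r-1)!!$ grows only polynomially in $r$. Markov's inequality with large $r$ now shows that $(s_1-1)_+\to0$ in probability.

Taking $r=2$ gives $\E(\tr S)^2+2\,\E\tr S^2\to d^2+2d$, so $\E\tr S^2\to d$. Therefore
\[
\E\sum_js_j|1-s_j|\le\E(\tr S-\tr S^2)+2\,\E\big[(s_1-1)_+\tr S\big]\longrightarrow0 .
\]
Let $\nu$ be the number of $s_j$ that exceed $1/2$. Then
\[
\sum_{j\le\nu}|1-s_j|+\sum_{j>\nu}s_j\le2\sum_js_j|1-s_j|\longrightarrow0 .
\]
So $\nu-\tr S\to0$ in probability. It follows that $d$ is an integer and that $\nu=d$ with probability tending to one. This proves the claims about the $s_j$.

Finally, independence in the limit gives
\[
\E\big[|\mu|^2\tr S\big]+2\,\E\ip{S\mu}\mu=\E\big[\ip\mu g^2|y(g)|^2\big]\longrightarrow d/k .
\]
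The first term on the left already tends to $d/k$. Hence $|S\mu|^2\le s_1\ip{S\mu}\mu\to0$.
\end{proof}

\subsection{The Classification}

\begin{proof}[Proof of Theorem \ref{main}]
By Section 2, it remains to prove (iv)$\Rightarrow$(i), and we may assume $k\ge2$.

Choose measurably an $n\times d$ matrix $U$ whose columns are orthonormal eigenvectors of $S$ for $s_1,\ldots,s_d$. Then $x=U^Tg$ is a standard Gaussian vector in $\R^d$, independent of the frame. Also $y_n(x)=y(Ux)$ defines a random eigenvalue map on $\R^d$, with
\[
|y_n(x)|^2=\sum_{j\le d}s_jx_j^2 .
\]

Every $L^p$ norm of a nonnegative Gaussian quadratic form is at most a constant times its trace. The form $|y(g-Ux)|^2$ has trace $\sum_{j>d}s_j\to0$. So the first bound of Lemma \ref{bounds}, applied to $y$, gives for each $r$
\begin{equation}\label{trunc}
\E'\big|p_r(y(g))-p_r(y_n(x))\big|^2\longrightarrow0\qquad\text{in probability}.
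\end{equation}
In particular, $y_n(x)$ converges in law to the centered $\beta$-Hermite ensemble.

Any homogeneous cubic $f$ satisfies $\E[f(g)g]=\frac12\nabla\Delta f$. Apply this to $T$ and to $T_n=p_3(y_n)$. By (\ref{trunc}) and Lemmas \ref{harmonic} and \ref{integer},
\[
\tfrac12\nabla\Delta T_n=\E'[T_n(x)x]=U^T\E'[T(g)g]+o(1)=3(k-2)U^TS\mu+o(1)\longrightarrow0
\]
in probability. Thus the linear form $\Delta T_n$ tends to zero.

The polynomials $e_r(y_n)$ are uniformly bounded on the unit ball of $\R^d$, so their coefficients lie in a compact set. Pass to a subsequence along which these coefficients converge in law. Having real roots is a closed condition, so the limit is a random eigenvalue map $y_\infty$.

The entries of $y_\infty$ sum to zero, $|y_\infty(x)|=|x|$, and $p_3(y_\infty)$ is harmonic. At an independent standard Gaussian point, $y_\infty$ has the centered $\beta$-Hermite law. By Theorem \ref{rigid}, $(k,\beta)$ is admissible.
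\end{proof}

\section{Applications and Open Problems}

\subsection{Applications}

\begin{enumerate}

\item \textit{Ghost Haar matrices}. Whatever the entries of a ghost matrix $Q$ may be, the coefficients of the characteristic polynomial of $AQBQ^*$ should be real polynomials in $a$ and $b$. This is already too much to ask.

\begin{corollary}\label{ghost}
Let $\beta\notin\{1,2,4\}$, and let $n$ be large enough in terms of $\beta$. There are no random real polynomials $G_1(a,b),\ldots,G_n(a,b)$, with finite moments at each point, such that the complex numbers $c_1,\ldots,c_n$ defined by $e_r(c)=G_r(a,b)$ satisfy
\[
\E\,C_\kappa(c)=\frac{C_\kappa(a)\,C_\kappa(b)}{C_\kappa(1^n)}
\]
for all $a,b\in\R^n$ and all $\kappa$ with at most $n$ parts.
\end{corollary}

\begin{proof}
Take $b=(1,1,1,1,0,\ldots,0)$ and $c'\sim\mathcal R_4(a)$. By (\ref{jack}), the real vector $(G_r(a,b))_r$ has the same moments as the bounded vector $(e_r(c',0,\ldots,0))_r$. It therefore has the same law. If such polynomials existed for infinitely many $n$, then $(G_1,\ldots,G_4)$ would satisfy (iii) with $k=4$.
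\end{proof}

\item \textit{The threefold way without invariance}. For ordinary matrices, independence can take the place of symmetry.

\begin{corollary}
Let $H_n=Q\operatorname{diag}(\lambda^{(n)})Q^*$ be real, complex, or quaternion Hermitian, with $Q$ unitary and $\lambda^{(n)}$ the $\beta$-Hermite ensemble in random order. Suppose that the first four rows of $Q$ are independent of $\lambda^{(n)}$, and that their largest entry is $o(n^{-1/4})$ in probability. If the eigenvalues of the leading $4\times4$ block converge in law to the $\beta$-Hermite ensemble, then $\beta\in\{1,2,4\}$.
\end{corollary}

\begin{proof}
The four rows define a frame that satisfies (iv).
\end{proof}

With two rows in place of four, $\beta$ must be an integer. So for all other $\beta$, the single independent row of \cite{DE} is the most that such a model can have.

\item \textit{Dense Gaussian models with matrix entries}. One might try to put $\beta$ Gaussians in each entry by using Clifford matrices or other blocks, at the price of repeated eigenvalues. No isotropic construction of this kind gives a new value of $\beta$.

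\begin{corollary}
Let $k\ge2$, and let $X=\sum_jg_jA_j$, where the $A_j$ are finitely many Hermitian matrices of size $Mk$ and the $g_j$ are independent standard normals. Suppose that $\E X^2$ is a multiple of the identity, and that the spectrum of $X$ is a $\beta$-Hermite ensemble of size $k$ with each point repeated $M$ times. Then $(k,\beta)$ is admissible.
\end{corollary}

\begin{proof}
The $k$ eigenvalues form an eigenvalue map of $g$, since their power sums are $\tr X^r/M$. Write $X=\ip\mu gI+Y(g)$ with $Y$ traceless, and put $\tr Y^2/M=\ip{Sg}g$.

By (\ref{d}) and the Laplace transform, $S$ is a projection of rank $d$. Independence of $\bar\lambda$ and $y$ gives $\ip{S\mu}\mu=0$, so $Y(\mu)=0$. Hence $\E Y^2$ is also a multiple of the identity, and $\Delta\tr Y^3=6\tr(Y\,\E Y^2)=0$. Since $Y$ vanishes on the kernel of $S$, Theorem \ref{rigid} applies on the range of $S$.
\end{proof}

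\end{enumerate}

\subsection{Open Problems}

\begin{enumerate}

\item \textit{Positivity of $\beta$-sums and $\beta$-products}. It is conjectured that, for each fixed pair of positive vectors $a$ and $b$, the right side of (\ref{product}) gives the moments of a probability law. There is a similar conjecture for sums. Both are related to Stanley's conjecture on products of Jack polynomials \cite{Stanley,GM}. We neither prove nor disprove them. Corollary \ref{ghost} shows that the conjecture for products cannot be proved by constructing a Haar matrix.

\item \textit{The critical size}. Our proof uses compactness, and it gives no bound on the first $n$ at which a frame as in (ii) fails to exist. Formula (\ref{step}) is such a frame for $n=k+1$ and every $\beta$. For fixed $n$ and $k$, does the set of possible $\beta$ contain a half-line, as Gindikin's set does?

\item \textit{Localized rows}. Delocalization enters only in Lemma \ref{replace}, and it is automatic under (ii) and (iii). We do not know whether it can be removed from (iv).

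\end{enumerate}

\end{document}
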